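\documentclass[reqno,11pt]{amsart}
\calclayout
\usepackage{amssymb,amsthm,mathtools}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sig}{\Sigma}
\newcommand{\dt}{d^{\mathrm{top}}}
\newcommand{\gt}{g_4^{\mathrm{top}}}
\newcommand{\Mh}{\widehat{M}}
\DeclareMathOperator{\im}{Im}

\title{Winding number $m$ and $-m$ patterns acting on nearly slice knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Given patterns $P$ and $Q$ of distinct nonzero winding numbers and integers $g,h\geq 1$, we construct an $h$-solvable knot $K$ of four-genus $g$ such that every locally flat cobordism between $P(K)$ and $Q(K)$ has genus at least $2g$. For winding numbers $m$ and $-m$ we obtain the same bound for smooth cobordisms with $K$ topologically slice. In particular, the distance from a knot to its reverse can be exactly twice its four-genus. This strengthens a theorem of Miller, solves two problems of Livingston, and answers a question of Cha.
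\end{abstract}
\maketitle

\section{Introduction}

The cobordism distance $d(K,J)=g_4(K\#-J)$ is a metric on the smooth concordance group, and its locally flat analogue $\dt\leq d$ is a metric on the topological concordance group. A pattern $P$ in a solid torus acts on both spaces by $K\mapsto P(K)$. Up to bounded error, this action remembers exactly the winding number.

\begin{thm}[Cochran-Harvey \cite{CH18}, Miller \cite{Mil}]\label{thm:old}
Let $P$ and $Q$ have winding numbers $m$ and $m'$. In either category, the distance between $P(K)$ and $Q(K)$ is bounded independently of $K$ if and only if $m=m'$.
\end{thm}

The delicate case is $m'=-m$, which is the main theorem of \cite{Mil}. It includes the comparison of a knot $K$ with its reverse $K^r$, first carried out by S.-G.~Kim and Livingston \cite{KL05}. We consider two refinements: how large can the distance be in terms of $g_4(K)$, and how close to slice can $K$ be?

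The triangle inequality gives $d(K,K^r)\leq 2g_4(K)$. The best previous examples attain half of this.

\begin{thm}[Livingston \cite{Liv}]
For each $g\geq 0$ some knot $K$ has $d(K,K^r)=g_4(K)=g$.
\end{thm}

Livingston asks for a knot with $d(K,K^r)>g_4(K)$ \cite[Problem 1]{Liv}. As for closeness to sliceness, the standard topological measure is the solvable filtration of Cochran-Orr-Teichner \cite{COT03}. The Casson-Gordon obstructions used in \cite{KL05,Liv,Mil} vanish for $2$-solvable knots. It has even been open whether $h$-solvable knots can have large topological four-genus for every $h$, a question of Cha \cite[Remark 5.6]{Cha08}. Cha, Miller, and Powell \cite{CMP} settled the case $h=2$ and conjectured a positive answer in general. Our main result deals with both refinements at once.

\begin{thm}\label{thm:main}
Let $P$ and $Q$ be patterns of distinct nonzero winding numbers. For all $g,h\geq 1$ there is an $h$-solvable knot $K$ with $g_4(K)=\gt(K)=g$ and
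\[\dt(P(K),Q(K))\geq 2g.\]
\end{thm}

In the smooth category one can go further and ask that $K$ be topologically slice. T.~Kim and Livingston \cite{KL22} found such knots with $d(K,K^r)=1$, and \cite[Problem 2]{Liv} asks for one with $d(K,K^r)\geq 2$.

\begin{thm}\label{thm:smooth}
Let $P$ and $Q$ be patterns of winding numbers $m>0$ and $-m$. For all $g\geq 1$ there is a topologically slice knot $K$ with $g_4(K)=g$ and $d(P(K),Q(K))\geq 2g$.
\end{thm}

Applying these theorems to the identity and reversal patterns answers the three questions above.

\begin{cor}
For all $g,h\geq 1$ there is an $h$-solvable knot with $\dt(K,K^r)=2\gt(K)=2g_4(K)=2g$, and a topologically slice knot with $d(K,K^r)=2g_4(K)=2g$.
\end{cor}

So the bound $2g$ cannot be raised in either theorem. For an arbitrary fixed pair of patterns, we determine the topological growth rate in terms of the $\Z$-slice genus $g_{\Z}(K)$. This is the least genus of a locally flat surface in $B^4$ bounded by $K$ whose complement has fundamental group $\Z$.

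\begin{thm}\label{thm:sharp}
Let $P$ and $Q$ be patterns of distinct nonzero winding numbers. For all $g\geq1$,
\[2g\leq \max_{g_{\Z}(K)\leq g}\dt(P(K),Q(K))\leq 2g+g_{\Z}(P(U))+g_{\Z}(Q(U)).\]
\end{thm}

The upper bound is a consequence of the inequality $g_{\Z}(P(K))\leq g_{\Z}(P(U))+g_{\Z}(K)$ of Feller, Miller, and Pinz\'on-Caicedo \cite{FMP22}. They conjecture the same inequality for $\gt$, which would make Theorem~\ref{thm:main} optimal up to an additive constant for every pair of patterns. We do not prove this. When a winding number exceeds $1$ in absolute value, we do not determine the exact growth rate in terms of $g_4(K)$ in either category.

The main new tool is Proposition~\ref{prop:character}, which shows that a Casson-Gordon character that extends over a branched cover of $B^4$ has an extension with controlled twisted cohomology. This lets us build solvable representations of any derived length by counting dimensions. Theorem~\ref{thm:smooth} instead uses characters of $2$-power order to vary spin structures, and then applies the $10/8$ theorem.

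\section{Acknowledgements}
Several ideas below are borrowed. Separating the two satellites by eigenvalues of the covering transformation follows \cite{KL05,Mil}, and the Alexander polynomials of Section~\ref{section:examples} come from \cite{Mil}. Overwhelming the Cheeger-Gromov bound by infection is due to Cochran-Teichner \cite{CT07}, and Casson-Gordon characters were combined with amenable $L^2$-signatures to bound the four-genus in \cite{CMP}. The determinant in Proposition~\ref{prop:character} is familiar from the proof of the principal ideal theorem, and the count in Proposition~\ref{prop:rep} is of Golod-Shafarevich type. Donald-Vafaee \cite{DV16} applied the $10/8$ theorem to spin fillings of zero surgeries, and Bohr \cite{Boh02} applied it to spin covers. The use of cyclic covers of growing degree goes back to \cite{CG86}.

\section{Background}\label{section:background}

We use the orientation conventions of \cite{Mil}. For a knot $K$ we write $X_K$ for its exterior, $M_K$ for its zero surgery, and $X_n(K)$ and $\Sig_n(K)$ for its $n$-fold cyclic unbranched and branched covers. The covering transformation determined by the oriented meridian is $t$. The derived series of a group $G$ is $G\supset G^{(1)}\supset G^{(2)}\supset\cdots$.

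Let $F\subset B^4$ be a connected, oriented, locally flat surface of genus $g'$ bounded by a knot $L$. Its exterior $X_F$ has $H_1\cong\Z$, $H_2\cong\Z^{2g'}$, Euler characteristic $2g'$, and zero intersection form. Its boundary is
\[\Mh_L:=X_L\cup (F\times S^1),\]
where we choose the product structure so that $H_1(F\times\{1\})$ dies in $H_1(X_F)$. The manifold $\Mh_L$ and its cyclic covers depend only on $L$ and $g'$.

For a prime $n$, let $W$ be the $n$-fold cyclic cover of $B^4$ branched along $F$, and let $Y=\partial W=\Sig_n(L)$. Then $H_1(W)$ and $H_1(Y)$ are finite and $b_2(W)=2g'(n-1)$ \cite{CG86,Gil82}. Let $\iota\colon H_1(Y)\to H_1(W)$ be induced by inclusion. We need only the homological part of Gilmer's genus bound.

\begin{prop}[cf.\ Gilmer \cite{Gil82}]\label{prop:gilmer}
If $E\cong(\Z/p)^k$ is a subgroup of $\ker\iota$ on which the linking form is nonsingular, then $k\leq 2g'(n-1)$.
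\end{prop}
\begin{proof}
We have $\ker\iota=\im(\partial\colon H_2(W,Y)\to H_1(Y))$. Up to sign, the linking number of $\partial u$ and $\partial v$ is the rational intersection number $u\cdot v$ mod $\Z$. So if $u\in\partial^{-1}(E)$ is torsion, then $\partial u$ is orthogonal to $E$ and hence zero. Thus $E$ is a quotient of $\partial^{-1}(E)/\text{torsion}$, which is free of rank at most $b_2(W)$.
\end{proof}

To \emph{infect} a $3$-manifold along a framed curve $\eta$ by a knot $J$ is to replace a neighborhood of $\eta$ by $X_J$, matching the meridian of $J$ with the longitude of $\eta$ and vice versa. There is a degree one map from the new manifold to the old one. On fundamental groups it is onto, with kernel normally generated by $\pi_1(X_J)^{(1)}$. Infection along a $0$-framed unlink $\{\eta_i\}$ in the complement of a knot $R$ produces a new knot in $S^3$. This knot is $h$-solvable if $R$ is slice, each $\eta_i$ lies in $\pi_1(X_R)^{(h)}$, and each infecting knot has Arf invariant zero \cite[Proposition 3.1]{COT04}.

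For a closed oriented $3$-manifold $M$ and a homomorphism $\Psi\colon\pi_1(M)\to\Gamma$, let $\rho(M,\Psi)$ be the von Neumann $\rho$-invariant. If $M$ bounds a compact topological $4$-manifold over $\Gamma$, then $\rho(M,\Psi)$ is the $L^2$-signature of that manifold minus its signature. Let $\bar\sigma(J,k)$ be the average of the Tristram-Levine signature of $J$ over the $k$th roots of unity, or over $S^1$ if $k=\infty$. Note that $\bar\sigma(J,1)=0$. We use the following known properties; see also \cite[Section 4]{CMP}.

\begin{thm}\label{thm:rho}\leavevmode
\begin{enumerate}
\item For each $M$ there is a constant $C_M$ with $|\rho(M,\Psi)|\leq C_M$ for all $\Psi$.
\item Let $p$ be prime, and suppose $\Gamma$ has a finite subnormal series in which each quotient is torsion-free abelian or an abelian $p$-group. Then $|\rho(\Mh_L,\Psi)|\leq 2g'$ for every $\Psi\colon\pi_1(X_F)\to\Gamma$.
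\item Let $M'$ be obtained from $M$ by infection along curves $\eta_i$ by knots $J_i$, and suppose $\Psi\colon\pi_1(M')\to\Gamma$ has abelian image on each $\pi_1(X_{J_i})$. Then $\Psi$ factors through some $\Psi_0\colon\pi_1(M)\to\Gamma$, and
\[\rho(M',\Psi)=\rho(M,\Psi_0)+\sum_i\bar\sigma\big(J_i,\operatorname{ord}\Psi_0(\eta_i)\big).\]
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is due to Cheeger-Gromov \cite{ChG85}. In (2), $\Gamma$ is amenable and lies in Strebel's class $D(\Z/p)$ \cite[Lemma 6.8]{CO12}. Hence the second $L^2$-Betti number of $X_F$ is at most $\dim H_2(X_F;\F_p)=2g'$ \cite[Theorem 3.11]{Cha14}, while its signature is zero.

Part (3) follows from the argument of \cite[Proposition 3.2]{COT04}. Choose $4$-manifolds bounded by the $M_{J_i}$ over $\Z$, and attach them to $M\times[0,1]$ by identifying each surgery solid torus with a neighborhood of $\eta_i$. This gives a cobordism from $M$ to $M'$ over $\Gamma$. Each solid torus is a retract of the attached piece, so by Mayer-Vietoris both signatures of the cobordism are the sums of those of the attached pieces. Their signature defects are the stated averages \cite[Lemma 8.7]{CO12}.
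\end{proof}

\section{A family of knots with four-genus at most $g$.}\label{section:examples}

Fix $g\geq1$ and patterns $P$ and $Q$ of winding numbers $m$ and $m'$. From now on $g'=2g-1$. Our examples depend on an integer $N\geq0$, an odd prime $n$ not dividing $mm'$, and a prime $p$ such that
\begin{equation}\label{eq:primes}
p\nmid |H_1(\Sig_n(P(U)))|\cdot|H_1(\Sig_n(Q(U)))|.
\end{equation}
We assume either that $p\equiv1 \bmod n$, in which case we put $q=p$, or that $p=2$ and $n\equiv 7\bmod 8$, in which case we put $q=n-1$.

Write $q=kn\pm1$ and $\Phi_n(t)=1+t+\dots+t^{n-1}$. The polynomial $\Delta(t)=k\Phi_n(t)-qt^{(n-1)/2}$ is symmetric and has $\Delta(1)=\mp1$. By \cite{Kon79} it is the Alexander polynomial of a knot $T$ of unknotting number one. The Alexander module of such a knot is $\Z[t^{\pm1}]/\langle\Delta\rangle$, so $H_1(\Sig_n(T))\cong\Z[t]/\langle q,\Phi_n\rangle$. In both cases the $p$-primary part of this group is $\F_p[t]/\langle\Phi_n\rangle$.

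Consider the slice knots $R=\#^{g+N}(T\#-T)$ and $R'=\#^N(T\#-T)$, and let $\pi=\pi_1(X_R)$. The $p$-primary part of $H_1(\Sig_n(R))$ is an orthogonal sum
\[H=E_1\oplus\dots\oplus E_{2g+2N},\qquad E_j\cong\F_p[t]/\langle\Phi_n\rangle,\]
with one term for each summand $\pm T$. Let $H_\circ=E_1\oplus\dots\oplus E_{2g}$.

\begin{prop}\label{prop:curves}
There is a normal subgroup $S$ of $\pi$, contained in $\pi^{(1)}$, with the following properties.
\begin{enumerate}
\item The image of $S$ in $H_1(\Sig_n(R))$ contains $H_\circ$.
\item Any finite list of elements of $S$ is represented, up to conjugacy, by an unlink $\{\eta_i\}$ such that every knot $K$ obtained from $R$ by infection along $\{\eta_i\}$ can be turned into $R'$ by changing $g$ positive and $g$ negative crossings. In particular $g_4(K)\leq g$.
\end{enumerate}
\end{prop}
\begin{proof}
We obtain $R$ from $R'$ by pushing out fingers along $2g$ arcs, one for each of the first $2g$ summands, and clasping the tip of each finger around the knot. Half of the clasps have each sign. Let $\beta_j$ be a small circle around the $j$th finger, and let $S$ be the normal closure of the $\beta_j$.

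The curve $\beta_j$ is a commutator of meridians of the two strands of the $j$th clasp. Once it is killed, the Wirtinger presentation of the $j$th summand agrees with that of an unknot with one relation added. So $S$ contains the commutator subgroup of the group of this summand, which gives (1).

For (2), write each element as a product of conjugates of the $\beta_j^{\pm1}$. For each factor take a separate small disc transverse to the corresponding finger. Join these to a base disc by thin disjoint bands which follow the conjugating paths. The paths can be taken outside ball neighborhoods of the fingers, since $R$ meets each such ball in a rational tangle. We obtain disjoint discs missing $R'$, whose boundaries $\eta_i$ miss the balls and represent the given elements. Undoing the clasps inside the balls turns $K$ into an infection of $R'$ along a split unlink, which is $R'$. Tubing together oppositely signed double points in the trace of these crossing changes gives a genus $g$ cobordism.
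\end{proof}

Let $K$ be obtained by infecting along such an unlink by knots $J_i$. Since $\eta_i\in\pi^{(1)}$, the degree one map $f\colon X_K\to X_R$ induces isomorphisms on the homology of all cyclic covers, preserving $t$ and the linking form. Set
\[L=P(K)\#-Q(K),\qquad L_0=P(R)\#-Q(R),\qquad Y=\Sig_n(L).\]
Then $\Mh_L$ is obtained from $\Mh_{L_0}$ by infection along two copies $\eta_i^P$ and $\eta_i^Q$ of each $\eta_i$, using $J_i$ and its mirror image respectively.

Since $n\nmid mm'$, the manifold $Y$ contains two copies of $X_n(K)$, which we call the \emph{$P$-copy} and the \emph{$Q$-copy}. We have $H_1(X_n(K))\cong\Z\oplus H_1(\Sig_n(K))$, where the lifted meridian generates $\Z$ and the lifted longitude is zero. So Mayer-Vietoris gives
\[H_1(\Sig_n(P(K)))\cong H_1(\Sig_n(K))\oplus H_1(\Sig_n(P(U))),\]
with the lifted meridian of $K$ in the second summand (cf.\ \cite{Lit84}), and likewise for $Q$. By \eqref{eq:primes}, these lifted meridians have order prime to $p$, and the $p$-primary part of $H_1(Y)$ is an orthogonal sum $H^P\oplus H^Q$ of two copies of $H$, with opposite linking forms. The meridians of the two copies of $K$ link $L$ respectively $m$ and $m'$ times, so
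\begin{equation}\label{eq:action}
t^m \text{ acts on } H^P, \text{ and } t^{m'} \text{ acts on } H^Q, \text{ as } t \text{ acts on } H.
\end{equation}
Finally, if $L$ bounds a surface of genus less than $2g$, then it bounds one, $F$, of genus exactly $g'$. Since $4g(n-1)>2g'(n-1)$, Proposition~\ref{prop:gilmer} then shows that
\begin{equation}\label{eq:survive}
\iota\big(H^P_\circ\oplus H^Q_\circ\big)\neq0 .
\end{equation}

\section{Patterns of distinct winding numbers are far apart on $h$-solvable knots.}

We begin with two results about groups. Given a character $\chi\colon\Pi\to\C^*$, a \emph{$\chi$-cocycle} is a map $c$ from $\Pi$ to a complex vector space such that $c(xy)=c(x)+\chi(x)c(y)$. Thus $H^1(\Pi;\chi)$ is the space of $\C$-valued $\chi$-cocycles modulo multiples of $\chi-1$.

\begin{prop}\label{prop:character}
Let $\Pi$ be a finitely generated group with finite abelianization, let $z_1,\dots,z_s\in\Pi$, and let $\chi_0$ be a character of $p$-power order. Then there is a character $\chi$ of $p$-power order, with $\chi(z_i)=\chi_0(z_i)$ for all $i$, such that the only $\C$-valued $\chi$-cocycle vanishing on every $z_i$ is zero.
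\end{prop}
\begin{proof}
Choose generators $y_1,\dots,y_k$ of $\Pi$. They define a surjection from $\Z^k$ to the finite group $B=H_1(\Pi)/\langle z_1,\dots,z_s\rangle$. Choose words $w_1,\dots,w_k$ in the letters $y_j$ and $z_i$ which are trivial in $\Pi$ and whose vectors of $y$-exponent sums form a basis of its kernel. Let
\[\Theta=\det(\partial w_i/\partial y_j)\in\Z[H_1(\Pi)]\]
be the determinant of Fox derivatives. A $\chi$-cocycle $c$ vanishing on the $z_i$ satisfies $\sum_j\chi(\partial w_i/\partial y_j)c(y_j)=0$ for all $i$. It is therefore zero whenever $\chi(\Theta)\neq0$.

Let $B_p$ be the largest $p$-group quotient of $B$. If $\xi$ is a nontrivial character of $B_p$, then $\xi-1$ is a nonzero $\xi$-cocycle vanishing on the $z_i$, so $\xi(\Theta)=0$. The trivial character sends $\Theta$ to $\pm|B|$. Hence the image of $\Theta$ in $\Z[B_p]$ is
\[\pm\frac{|B|}{|B_p|}\sum_{b\in B_p}b,\]
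which is nonzero mod $p$.

Let $\zeta\neq1$ be a root of unity of $p$-power order with $\im\chi_0\subset\langle\zeta\rangle$. Consider the ring map $\Z[H_1(\Pi)]\to\Z[\zeta][B_p]$ given by $x\mapsto\chi_0(x)[x]$. Since $\Z[\zeta]/\langle1-\zeta\rangle=\F_p$, the image of $\Theta$ is nonzero mod $1-\zeta$, and so is nonzero. Some character $\xi$ of $B_p$ therefore does not kill it, and we take $\chi=\chi_0\xi$.
\end{proof}

Let $\A=\C\oplus\A_1\oplus\dots\oplus\A_D$ be a graded algebra, with positive degree part $\A_+$. Then $1+\A_+$ is a torsion-free nilpotent group. We let $\lambda\in\C^*$ act on $\A_j$ by $\lambda^j$. If $\A_1\neq0$, then $(1+\A_+)\rtimes\C^*$ acts faithfully and linearly on $\A$.

\begin{prop}\label{prop:rep}
Let $h\geq1$ and $D=2^h$. Let $c\colon\Pi\to V$ be a $\chi$-cocycle with $\dim V=r>0$, and suppose that $\dim H^2(\Pi;\chi^j)\leq b$ for $2\leq j\leq D$. Then there is an algebra $\A$ as above, generated by $\A_1=V$, and a homomorphism
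\[\phi\colon\Pi\to(1+\A_+)\rtimes\im\chi,\qquad \phi(x)=\big(1+c(x)+\text{higher terms},\ \chi(x)\big),\]
such that for every subgroup $\Omega$ of $\ker\chi$ the following hold.
\begin{enumerate}
\item $\phi(\Omega^{(h+1)})=1$.
\item If $c(\Omega)$ spans a subspace of dimension $s$ and $\binom{s}{D}>D^2br^{D-2}$, then $\phi(\Omega^{(h)})\neq1$.
\end{enumerate}
\end{prop}
\begin{proof}
We construct $\A$ as a quotient of the tensor algebra of $V$, one degree at a time. Modulo degrees greater than $1$, the map $x\mapsto(1+c(x),\chi(x))$ is a homomorphism. Suppose we have chosen relations in degrees less than $j$ and defined $\phi$ modulo degrees at least $j$. Let $\A_j'$ be the quotient of $V^{\otimes j}$ by the consequences of these relations. Extending $\phi$ to degree $j$ means lifting it through a group extension with abelian kernel $\A_j'$, on which $\Pi$ acts by $\chi^j$. The obstruction lies in $H^2(\Pi;\chi^j)\otimes\A_j'$, so it is a sum of at most $b$ pure tensors. It therefore vanishes after we impose at most $b$ new relations of degree $j$. This defines $\A_j$ and extends $\phi$. When we reach $j=D$, we have
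\[\dim\ker(V^{\otimes D}\to\A_D)\leq\sum_{j=2}^D(D-j+1)\,b\,r^{D-j}\leq D^2br^{D-2}.\]

For $u\in\A_i$ and $v\in\A_j$, the group commutator of $1+u+\cdots$ and $1+v+\cdots$ is $1+(uv-vu)+\cdots$. As $2^{h+1}>D$, this proves (1).

For (2), choose $x_1,\dots,x_s\in\Omega$ with the $c(x_i)$ linearly independent. For each $i_1<\dots<i_D$, form the balanced depth $h$ iterated commutator of $x_{i_1},\dots,x_{i_D}$. It lies in $\Omega^{(h)}$, and $\phi$ sends it to $1$ plus the corresponding iterated bracket of $c(x_{i_1}),\dots,c(x_{i_D})$. In $V^{\otimes D}$ these $\binom sD$ brackets are nonzero and involve distinct sets of basis vectors, so they are linearly independent. Hence one of them is nonzero in $\A_D$.
\end{proof}

We now specify the examples. Suppose that $m\neq m'$ are nonzero, and let $D=2^h$. Choose a prime $n\geq7$ with $n>|m|+|m'|$, so that $m$ and $m'$ are distinct and nonzero mod $n$. Choose a prime $p>D$ with $p\equiv1\bmod n$ which satisfies \eqref{eq:primes}. Let $e=2g'(n-1)+1$. Comparing degrees in $r$, we can choose $r_0\geq 2g+D$ such that
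\begin{equation}\label{eq:r0}
\binom{r-2g}{D}>D^2(r+e)r^{D-2}\qquad\text{for all } r\geq r_0.
\end{equation}
Let $N=4r_0+3e+6$. This determines $R$, $H$, and $S$. Put $\nu=\sum_{j=0}^D(\dim H+2g)^j$.

Since $t^n-1$ has $n$ distinct roots in $\F_p$, every finite abelian $p$-group with an action of $\langle t\mid t^n\rangle$ splits naturally into generalized eigenspaces indexed by these roots. We write $H(\alpha)$ for the $\alpha$-eigenspace of $H$, and $H^P(\alpha)$ and $H^Q(\alpha)$ for its two copies in $H_1(Y)$. By \eqref{eq:action}, the $a$-eigenspace of $H_1(Y)$ is $H^P(a^m)\oplus H^Q(a^{m'})$. For $\alpha\neq1$, each $E_j(\alpha)$ is a line, and the linking form is nonsingular on $E_j(\alpha)\oplus E_j(\alpha^{-1})$.

For each $\alpha\neq 1$ let $S_\alpha$ be the preimage of $H_\circ(\alpha)$ in $S$. It is normal in $\pi$ and maps onto $H_\circ(\alpha)$. Let $\pi_n=\pi_1(X_n(R))$. The homomorphisms $\pi_n\to GL_\nu(\C)$ form an affine algebraic set, and those which kill a given element form a closed subset. By the Hilbert basis theorem there is a finite set $\mathcal E_\alpha\subset S_\alpha^{(h+1)}$ such that
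\begin{equation}\label{eq:finite}
\text{every homomorphism }\pi_n\to GL_\nu(\C)\text{ that kills }\mathcal E_\alpha\text{ kills }S_\alpha^{(h+1)}.
\end{equation}
Represent the elements of $\bigcup_\alpha\mathcal E_\alpha$ by an unlink $\{\eta_i\}$ as in Proposition~\ref{prop:curves}. Let the $J_i$ be connected sums of even numbers of right-handed trefoils, chosen so that
\begin{equation}\label{eq:large}
|\bar\sigma(J_i,\infty)|>2g'+C_{\Mh_{L_0}}+\sum_{j<i}|\bar\sigma(J_j,\infty)|.
\end{equation}

\begin{thm}\label{thm:exampleswork}
The resulting knot $K$ satisfies $\dt(P(K),Q(K))\geq2g$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The knot $K$ is $h$-solvable, since $\eta_i\in\pi^{(h)}$ and each $J_i$ has Arf invariant zero. By Proposition~\ref{prop:curves}, $g_4(K)\leq g$. Our choices of $n$, $p$, $N$, and $\{\eta_i\}$ are also valid for the identity and reversal patterns, and we may choose the $J_i$ so that \eqref{eq:large} holds for that pair as well. Theorem~\ref{thm:exampleswork} then gives both $\dt(P(K),Q(K))\geq2g$ and $2\gt(K)\geq\dt(K,K^r)\geq2g$.
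\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exampleswork}]
Suppose that $L$ bounds a locally flat surface $F$ of genus $g'$. Its $n$-fold branched cover $W$ has Euler characteristic $e$. By \eqref{eq:survive}, after exchanging $P$ and $Q$ if necessary, there is an eigenvalue $\alpha$ with $\iota(H^P_\circ(\alpha))\neq0$. We place the basepoint in the $P$-copy of $X_n(K)$.

\medskip
\noindent{\bf Claim 1:} There is a character $\chi_0$ of $H_1(W)$ of $p$-power order which is nontrivial on $H^P_\circ(\alpha)$, trivial on $H^Q(\alpha)$, and nontrivial on at least $(N-e)/2$ of the summands $E_j^P$.
\medskip

Define $n$th roots of unity $a,a'\in\F_p$ by $a^m=(a')^{m'}=\alpha$. Since $m\not\equiv m'\bmod n$, we have $a\neq a'$. Choose a character $\chi_a$ which factors through projection to the $a$-eigenspace of $H_1(W)$ and is nontrivial on $H_\circ^P(\alpha)$.

As $n\geq7$, there is an $n$th root of unity $b\neq1$ with $b^{\pm1}\notin\{a,a'\}$. By Proposition~\ref{prop:gilmer}, fewer than $e$ of the $2g+2N$ planes $E^P_j(b^m)\oplus E^P_j(b^{-m})$ lie in $\ker\iota$. After possibly inverting $b$, at least $N-e$ of the lines $E_j^P(b^m)$ therefore have nonzero image in the $b$-eigenspace of $H_1(W)$. Each such image is detected by at least half of the characters of this eigenspace. So some such character $\chi_b$ detects at least $(N-e)/2$ of them. Since $a$, $a'$, and $b$ are distinct, $\chi_0=\chi_a\chi_b$ proves the claim.

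\medskip
Now apply Proposition~\ref{prop:character} to $\pi_1(W)$ and $\chi_0$. For the $z_i$ we take $\dim H$ loops in the $P$-copy which represent a basis of $H^P$, together with $2g$ loops in $Y$ which represent a basis of $H^Q_\circ(\alpha)$. We obtain a character $\chi$ which agrees with $\chi_0$ on $H^P$ and is trivial on $H^Q_\circ(\alpha)$. Let $r=\dim H^1(W;\chi)$.

\medskip
\noindent{\bf Claim 2:} We have $r\geq r_0$, and $\dim H^2(\pi_1(W);\chi^j)\leq r+e$ for $1\leq j\leq D$.
\medskip

Since the $z_i$ lie in $Y$, the map $H^1(W;\chi)\to H^1(Y;\chi)$ is injective. As $H^0(Y;\chi)=0$, it follows that $H^1(W,Y;\chi)=0$. Duality and complex conjugation give $\dim H^i(W,Y;\chi)=\dim H^{4-i}(W;\chi)$. So $H^*(W;\chi)$ is concentrated in degrees $1$ and $2$, and
\[\dim H^2(W,Y;\chi)=\dim H^2(W;\chi)=r+e.\]
For $j\leq D<p$ the character $\chi^j$ is Galois conjugate to $\chi$, so it has the same Betti numbers. Since $H^2(\pi_1(W);\chi^j)$ injects into $H^2(W;\chi^j)$, the second assertion follows.

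The exact sequence of the pair gives $\dim H^1(Y;\chi)\leq 2r+e$. On the other hand, $\chi$ kills the lifted meridian in the $P$-copy. Its restriction to that copy therefore factors through the surjection $\pi_1(X_n(K))\to\pi_1(\Sig_n(R))$. The latter group is a free product, and $\chi$ is nontrivial on at least $(N-e)/2$ of its factors. Choosing a multiple of $\chi-1$ independently on each factor shows that $\dim H^1(X_n(K);\chi)\geq(N-e)/2-1$. Mayer-Vietoris along the torus $\partial X_n(K)$ now gives
\[2r+e\geq\dim H^1(Y;\chi)\geq (N-e)/2-3=2r_0+e,\]
which proves the claim.

\medskip
Let $\widetilde S=f_*^{-1}(S_\alpha)\subset\pi_1(X_n(K))$, and choose $x\in\widetilde S$ with $\chi(x)\neq1$ in the $P$-copy. The $\C$-valued $\chi$-cocycles on $\pi_1(W)$ which vanish at $x$ form a space of dimension $r$. Let $V$ be its dual and let $c\colon\pi_1(W)\to V$ be evaluation, so that $c$ is a $\chi$-cocycle with $c(x)=0$. By the choice of $\chi$, the $c(z_i)$ span $V$. Hence $r\leq\dim H+2g$, and the values of $c$ on the $P$-copy span a subspace of dimension at least $r-2g$. For any $y\in\pi_1(X_n(K))$ we have
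\[[x,[x,y]]\in\widetilde S^{(1)}\qquad\text{and}\qquad c([x,[x,y]])=(\chi(x)-1)^2c(y).\]
So the values of $c$ on the $P$-copy of $\widetilde S^{(1)}$ span the same subspace.

Let $\phi$ be given by Proposition~\ref{prop:rep}. Since $\dim\A\leq\nu$, its target embeds in $GL_\nu(\C)$. The character $\chi$ kills the $P$-copy of $\widetilde S^{(1)}$ and the $Q$-copy of $\widetilde S$. By Claim 2 and \eqref{eq:r0}, the two parts of Proposition~\ref{prop:rep} show that
\begin{equation}\label{eq:asym}
\phi\text{ is nontrivial on the $P$-copy of }\widetilde S^{(h+1)}\text{ and trivial on its $Q$-copy.}
\end{equation}

Let $G=\pi_1(X_F)$ and let $G_n$ be the kernel of $G\to\Z\to\Z/n$. We regard $\phi$ as defined on $G_n$, via $G_n\to\pi_1(W)$. Let $\Psi\colon G\to\Gamma$ be the quotient by the subgroup of those elements of $G^{(1)}$ all of whose $G$-conjugates lie in $\ker\phi$. Using coset representatives for $G_n$, we see that $\Psi(G^{(1)})$ embeds in $((1+\A_+)\rtimes\im\chi)^n$, with $\Psi(G^{(2)})$ landing in $(1+\A_+)^n$. Thus $\Gamma$ satisfies the hypothesis of Theorem~\ref{thm:rho}(2), and $\Psi(G^{(2)})$ is torsion-free nilpotent.

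Since $\eta_i\in\pi^{(2)}$ and $f$ induces an isomorphism of Alexander modules, both copies of $\pi_1(X_{J_i})$ map into $G^{(2)}$. A nilpotent quotient of a knot group is cyclic, so Theorem~\ref{thm:rho}(3) applies. It gives
\begin{equation}\label{eq:rho}
\rho(\Mh_L,\Psi)=\rho(\Mh_{L_0},\Psi_0)+\sum_i(\epsilon_i^P-\epsilon_i^Q)\,\bar\sigma(J_i,\infty),
\end{equation}
where $\epsilon_i^P$ is $0$ if $\Psi_0(\eta_i^P)=1$ and is $1$ otherwise, and similarly for $Q$.

It also follows that $\phi$ factors through $\pi_n$ on each copy of $\pi_1(X_n(K))$. By \eqref{eq:finite} and \eqref{eq:asym}, some $\eta_i$ representing an element of $\mathcal E_\alpha$ has $\epsilon_i^P=1$. On the other hand, $\widetilde S^{(h+1)}$ is normal in $\pi_1(X_K)$, and the $Q$-copy of $\pi_1(X_K)$ maps onto $G/G_n$. So \eqref{eq:asym} shows that $\phi$ kills all $G$-conjugates of the $Q$-copy of $\widetilde S^{(h+1)}$, and hence $\epsilon_i^Q=0$.

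There is therefore a largest index $i$ with $\epsilon_i^P\neq\epsilon_i^Q$. Applying \eqref{eq:large} for this index to \eqref{eq:rho} gives $|\rho(\Mh_L,\Psi)|>2g'$, contradicting Theorem~\ref{thm:rho}(2).
\end{proof}

Without the requirement of solvability, a small part of this argument suffices and we can take $N=0$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bound follows from \cite{FMP22} and the triangle inequality. For the lower bound, take $n$ and $p$ as above and $N=0$. Let the $\eta_i$ represent an eigenbasis of $H=H_\circ$, and choose sums of trefoils $J_i$ satisfying \eqref{eq:large} with $p$ in place of $\infty$. The resulting knot $K$ is unknotted by changing $g$ positive and $g$ negative crossings, so $g_{\Z}(K)\leq g$ by \cite[Theorem 1.1]{FL}.

Suppose that $L$ bounds a surface of genus $g'$. Choose $\alpha$ and $\chi_a$ as in the previous proof, and define $\Psi$ using $\chi_a$ in place of $\phi$. Then $\Psi(G^{(1)})$ is an abelian $p$-group. Each infection curve has image of order $1$ or $p$, so \eqref{eq:rho} holds with $p$ in place of $\infty$. Since $\chi_a$ is nontrivial on $H^P(\alpha)$ and trivial on $H^Q(\alpha)$, some $i$ has $\epsilon_i^P=1$ and $\epsilon_i^Q=0$. This contradicts Theorem~\ref{thm:rho}(2) as before.
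\end{proof}

\section{Winding number $m$ and $-m$ patterns are far apart on topologically slice knots.}

By the theorems of Furuta \cite{Fur01} and, in the definite case, Donaldson \cite{Don87}, a closed smooth spin $4$-manifold $X$ satisfies $b_2(X)\geq\frac{10}{8}|\sigma(X)|$. Equivalently,
\begin{equation}\label{eq:furuta}
10\,b_2^{\pm}(X)\leq9\,b_2(X).
\end{equation}
Our first goal is to find topologically slice knots whose zero surgeries have spin fillings that violate this inequality by as much as we like.

\begin{prop}\label{prop:twist}
For any knot $J$ and either choice of sign, there is an unknot $\kappa$ having linking number $\pm1$ with $J\#J$ such that a full twist of that sign along $\kappa$ turns $J\#J$ into a knot with trivial Alexander polynomial.
\end{prop}
\begin{proof}
Let $\Lambda=\Z[t^{\pm1}]$ and $z=(1-t)(1-t^{-1})$. An unknotting sequence describes $J$ as the image of an unknot $U$ under $\pm1$-surgeries on an unlink whose components are null-homologous in $X_U$. The equivariant linking matrix $B$ of this unlink is Hermitian over $\Lambda$ and presents the Alexander module, and $B(1)$ is diagonal with entries $\pm1$. Two copies give a surgery link $\gamma=\bigcup\gamma_i$ for $J\#J$, with matrix $B\oplus B$. Let $\kappa$ be a small meridian of $U$. The group of $U\cup\kappa$ is free abelian on the meridians $t$ of $U$ and $s$ of $\kappa$.

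We modify $\gamma$ as follows. Bring strands of $\gamma_i$, $\gamma_j$, $U$, and $\kappa$ together in a ball, allowing $i=j$. Insert the pure braid in which the first strand traces out the commutator $[[\mu_{\gamma_j},\mu_U],\mu_\kappa]$ of the meridians of the other three, and keep the framings. This braid becomes trivial when $U$ or $\kappa$ is deleted, so the framed links $\gamma\cup U$ and $\gamma\cup\kappa$ are unchanged. After any number of such moves, surgery on $\gamma$ therefore still turns $U$ into $J\#J$ and leaves $\kappa$ an unknot linking it once.

The move is undone by passing $\gamma_i$ through $\gamma_j$ four times, once for each occurrence of $\mu_{\gamma_j}^{\pm1}$ in the commutator. In the universal cover of the complement of $U\cup\kappa$, it therefore changes the $(i,j)$ equivariant linking number by a signed monomial times $(1-t)(1-s)$, and the $(j,i)$ linking number by the conjugate. When $i=j$ both terms are added. We can choose the sign by inverting the braid, and the power of $t$ by winding the strand of $\gamma_j$ around $U$ on its way to the ball.

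Now perform the $\pm1$-surgery on $\kappa$ first. This leaves $U$ unknotted and sets $s=t^{\pm1}$. So we can arrange that the twisted knot has Alexander module presented by $(B\oplus B)+C+C^*$, for any matrix $C$ with entries in $z\Lambda$. Call Hermitian matrices \emph{equivalent} if they are related by congruences over $\Lambda$ and additions of such terms $C+C^*$. These terms form a group preserved by congruence, so it suffices to show that $B\oplus B$ is equivalent to a matrix with determinant $\pm1$.

The diagonal entries of $B$ lie in $\Z[z]$, and so are $\pm1$ mod $z$. Elementary congruences, which do not change $B(1)$, make the off-diagonal entries divisible by $z$, and we may then delete them. A diagonal entry may be changed by any element of $2z\Z+z^2\Z[z]$. Thus $B$ is equivalent to a diagonal matrix with entries $\pm1$ and $\pm(1+z)$, and in $B\oplus B$ these entries occur in pairs. Finally,
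\[\begin{pmatrix}1&1-t\\1-t^{-1}&1+z\end{pmatrix}\quad\text{is congruent to}\quad\begin{pmatrix}1-z+z^2&-(1-t)z\\-(1-t^{-1})z&1+z\end{pmatrix}.\]
The first matrix has determinant $1$ and the second is equivalent to $(1+z)I_2$.
\end{proof}

A zero surgery $M_J$ has two spin structures. The \emph{standard} one agrees on $X_J$ with the spin structure of $S^3$, and is the one that extends over the zero trace of $J$.

\begin{prop}\label{prop:filling}
For each $k\geq1$ there is a topologically slice knot $A_k$ such that $M_{A_k}$, with its nonstandard spin structure and one of its orientations, bounds a smooth spin $4$-manifold $Z_k$ with $10\,b_2^-(Z_k)-9\,b_2(Z_k)=32k-1$.
\end{prop}
\begin{proof}
A full twist of the appropriate sign on five coherently oriented strands of an unknot gives a knot $J$ which bounds a smooth disc of degree $5$ in punctured $\CP^2$. Apply Proposition~\ref{prop:twist}, with the sign corresponding to $\overline{\CP}{}^2$, and then twist along $49$ meridians. We obtain a knot $A_1$ with trivial Alexander polynomial which bounds a smooth disc in punctured $2\CP^2\#50\overline{\CP}{}^2$, in the class $(5,5,\pm1,\dots,\pm1)$. This class is characteristic and has square zero. The knot $A_k=\#^kA_1$ is topologically slice by Freedman's theorem \cite{FQ90}.

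Let $Z_k$ be the exterior of the corresponding disc for $A_k$ in punctured $X=2k\CP^2\#50k\overline{\CP}{}^2$, and let $\xi$ be the class of this disc. Then $Z_k$ is spin, and $X$ is the union of $Z_k$ and the zero trace of $A_k$, suitably oriented. As $X$ is not spin, $Z_k$ induces the nonstandard spin structure on its boundary. Since $H_2(Z_k)=\xi^\perp$ and $\xi^2=0$, we have $b_2(Z_k)=52k-1$ and $b_2^-(Z_k)=50k-1$.
\end{proof}

Now let $m'=-m$, $p=2$, and $N=0$. Choose a prime $n\equiv7\bmod8$ not dividing $m$, large enough that no primitive $n$th root of unity in $\overline{\F}_2$ is a root of $\Delta_{P(U)}\Delta_{Q(U)}$. Then \eqref{eq:primes} holds.

Fix a primitive $n$th root of unity $\zeta\in\overline{\F}_2$. Write $\Phi_n=f_+f_-$, where the roots of $f_+$ are the $\zeta^j$ with $j$ a nonzero square mod $n$. Since $2$ is a square mod $n$, both factors lie in $\F_2[t]$. Every finite abelian $2$-group with an action of $\langle t\mid t^n\rangle$ splits naturally into three summands, belonging to $t-1$, $f_+$, and $f_-$. In particular $H=H_+\oplus H_-$. Since $-1$ is not a square mod $n$, \eqref{eq:action} shows that $H_+^P$ and $H_+^Q$ lie in different summands of $H_1(Y)$, and so do $H_-^P$ and $H^Q_-$.

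Let $\{\eta_i\}$ be an unlink as in Proposition~\ref{prop:curves} which represents the union of a basis of $H_+$ and a basis of $H_-$. Let $K$ be the result of infection by the knots $J_i=A_{k_i}$.

\begin{thm}\label{thm:smoothwork}
If each $k_i$ is sufficiently large in terms of $k_1,\dots,k_{i-1}$, then $d(P(K),Q(K))\geq2g$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Since the $J_i$ are topologically slice, $K$ is topologically concordant to the slice knot $R$. By Proposition~\ref{prop:curves}, $g_4(K)\leq g$. Choose the $k_i$ so that Theorem~\ref{thm:smoothwork} applies both to $P$ and $Q$ and to the identity and reversal patterns. The second pair gives $g_4(K)\geq g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smoothwork}]
Suppose that $L$ bounds a smooth surface $F$ of genus $g'$. By \eqref{eq:survive}, there is a character $\chi$ of $H_1(W)$ which factors through the $f_+$ summand or the $f_-$ summand of its $2$-primary part and is nontrivial on a lift of some infection curve. Let $i$ be the largest index such that $\chi$ is nontrivial on a lift of $\eta_i^P$ or $\eta_i^Q$. By our choice of basis, this happens for only one of these two curves.

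Write $\Mh_L^{\,j}$ for the $j$-fold cyclic cover of $\Mh_L$. The character $\chi$ takes values $\pm1$ on $H_1(Y)$. It is trivial on the first homology of the branch set, which is fixed by $t$. So it takes values $\pm1$ on $H_1(\Mh_L^{\,n})$. Let $\mathfrak s$ be the spin structure on $\Mh_L^{\,n}$ obtained by pulling back that of $B^4$ and twisting by $\chi$. We also write $\mathfrak s$ for its pullbacks.

Let $u$ be the order of $\chi^2$, a power of $2$. For $\ell\geq1$, let $X_\ell$ be the $u$-fold cover, determined by $\chi^2$, of the $n\ell$-fold cyclic cover of $X_F$. On $\pi_1(X_\ell)$ the character $\chi$ takes values $\pm1$, so we may use it to twist the spin structure pulled back from $B^4$. The spin boundary of $X_\ell$ then consists of $u$ copies of $(\Mh_L^{\,n\ell},\mathfrak s)$. Below, $O(1)$ denotes a quantity which may depend on $F$ but stays bounded as $\ell\to\infty$.

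\medskip
\noindent{\bf Claim 1:} We have $b_2(X_\ell)=2g'nu\ell+O(1)$ and $b_1(\partial X_\ell)=O(1)$.
\medskip

The mod $2$ first homology of the infinite cyclic cover of $X_F$ is a finitely generated $\F_2[t^{\pm1}]$-module on which $t-1$ acts surjectively, and so it is finite. By the Gysin sequence, finiteness passes to double covers, and hence to the $u$-fold cover $X_\infty$ determined by $\chi^2$. Now $X_\infty$ is an infinite cyclic cover of the compact manifold $X_1$. A presentation matrix for $H_1(X_\infty)$ over $\Z[t^{\pm1}]$ has full rank mod $2$, and hence has full rank. So $H_1(X_\infty;\Q)$ is finite dimensional, and the Wang sequence gives $b_1(X_\ell)=O(1)$. Also $b_3(X_\ell)=b_1(X_\ell,\partial X_\ell)\leq b_1(X_\ell)+u$. The Euler characteristic of $X_\ell$ is $2g'nu\ell$, which gives the first assertion. The second follows from the Wang sequence too, since the infinite cyclic cover of $\Mh_L$ has finite dimensional rational homology.

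\medskip
\noindent{\bf Claim 2:} $(\Mh_L^{\,n\ell},\mathfrak s)$ bounds a smooth spin manifold $Z$ which contains $v\geq\ell$ disjoint copies of $Z_{k_i}$, all with the same orientation, and has $b_2(Z)\leq v\,b_2(Z_{k_i})+C_i\ell$. Here $C_i$ is independent of $F$, $\chi$, $\ell$, and the $k_j$ with $j\geq i$.
\medskip

The manifold $\Mh_L^{\,n}$ is obtained from $\Mh_{L_0}^{\,n}$ by infection along the lifts of the $\eta_j^P$ and $\eta_j^Q$. The longitude of $J_j$ bounds in $X_{J_j}$, so on each infection torus $\mathfrak s$ extends over the solid torus which kills this longitude. Thus $\mathfrak s$ determines a spin structure on $\Mh_{L_0}^{\,n}$, and one on $M_{J_j}$ for each lift. The latter is standard exactly when $\chi$ is trivial on that lift.

Since $\Omega_3^{\mathrm{Spin}}(S^1)\cong\Omega_2^{\mathrm{Spin}}$, each of the finitely many spin structures on $\Mh_{L_0}^{\,n}$ is cobordant over $S^1$ to one on $T^2\times S^1$. Fix such cobordisms, and fix fillings of the eight spin structures on $T^3$. Taking the $\ell$-fold cyclic cover of the relevant cobordism and capping off $T^3$, we obtain a spin filling of $\Mh_{L_0}^{\,n\ell}$ with $b_2\leq C\ell$. Here $C$ depends only on $\Mh_{L_0}^{\,n}$.

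For each lift to $\Mh_{L_0}^{\,n\ell}$ of an infection curve of index $j$, attach a spin filling of $\pm M_{J_j}$ by identifying its surgery solid torus with a neighborhood of the lift. We use the zero trace if $\chi$ is trivial on the lift, and $\pm Z_{k_j}$ otherwise. The result is a spin filling $Z$ of $(\Mh_L^{\,n\ell},\mathfrak s)$. There are $2n\ell$ pieces for each $j$, and each raises $b_2$ by at most its own $b_2$ plus one. For $j>i$ only zero traces occur. For $j=i$ there are at least $\ell$ copies of $Z_{k_i}$. They all lie over just one of $\eta_i^P$ and $\eta_i^Q$, and so have the same orientation. This proves the claim.

\medskip
Cap off $X_\ell$ with $u$ copies of $-Z$ to obtain a closed smooth spin manifold $X$. One of $b_2^\pm(X)$ is at least $uv\,b_2^-(Z_{k_i})$. By Mayer-Vietoris and the two claims,
\[b_2(X)\leq uv\,b_2(Z_{k_i})+(C_i+2g'n)u\ell+O(1).\]
Now \eqref{eq:furuta} and Proposition~\ref{prop:filling} give
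\[(32k_i-1)u\ell\leq(32k_i-1)uv\leq9(C_i+2g'n)u\ell+O(1).\]
Letting $\ell\to\infty$, we find that $32k_i-1\leq9(C_i+2g'n)$. Choosing $k_1,k_2,\dots$ in turn so that this fails for every $i$ completes the proof.
\end{proof}

\end{document}
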